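\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\supp}{\operatorname{supp}}

\newtheorem{question}{Question}[section]
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{Noise sensitivity and the Liouville property for random walks on groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that, on a group with no virtual morphism onto $\Z$, a finitely supported random walk is entropy noise sensitive exactly when it is Liouville. We also construct a Liouville walk on such a group which is not $\ell^1$-noise sensitive, answering a question of Benjamini and Brieussel. As an application, $\ell^1$-noise sensitivity is shown to imply entropy noise sensitivity on every infinite group.
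\end{abstract}

\section{Introduction}

A random walk on a group is noise sensitive if resampling a small proportion of its steps produces an almost independent position. The notion was introduced by Benjamini and Brieussel in \cite{BB}, in analogy with the theory of Boolean functions \cite{BKS}.

Let $G$ be an infinite group, and let $\mu$ be a finitely supported probability whose support generates $G$ as a semigroup. Let $X_n$ be the product of $n$ independent steps of law $\mu$. Let $Y_n$ be the product obtained after resampling each step, independently, with probability $\rho$. Write $\pi_n^\rho$ for the law of $(X_n,Y_n)$ and $\mu^n$ for the law of $X_n$. The walk is \emph{$\ell^1$-noise sensitive} if $\|\pi_n^\rho-\mu^n\times\mu^n\|_1\to0$ for all $\rho\in(0,1)$. It is \emph{entropy noise sensitive} if $H(Y_n\mid X_n)/H(X_n)\to1$ for all $\rho\in(0,1)$.

Benjamini and Brieussel showed that each of these properties forces the walk to be Liouville, that is, to have no non-constant bounded harmonic functions. They also showed that a morphism onto $\Z$ rules out $\ell^1$-noise sensitivity. Expecting no other obstructions, they asked whether a Liouville walk is $\ell^1$-noise sensitive as soon as the following holds (see \cite[Question 1.5]{BB}):
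\begin{equation}\label{condition}
\text{No finite index subgroup of $G$ admits a morphism onto $\Z$.}
\end{equation}
They also conjectured that every Liouville walk is entropy noise sensitive, see \cite[Conjecture 1.7]{BB}.

In this article we answer the question in the negative, and prove the conjecture for all the groups which the question concerns (see Theorems \ref{entropytheorem} and \ref{exampletheorem}).

\begin{maintheorem}
A walk on a group satisfying (\ref{condition}) is entropy noise sensitive if and only if it is Liouville. On the other hand, for each $\rho_0<1$ there is a symmetric Liouville walk, on a group satisfying (\ref{condition}), such that $\|\pi_n^\rho-\mu^n\times\mu^n\|_1\to2$ for all $\rho\le\rho_0$.
\end{maintheorem}

Entropy noise sensitivity was proved in \cite{BB} for abelian groups and for the switch-walk-switch measure on $\Z/2\Z\wr\Z$. Later work on the $\ell^1$ notion includes Tanaka's results on hyperbolic and affine Weyl groups \cite{T1,T2}, and those of Brieussel and Tanaka on virtually abelian groups \cite{BT}. To our knowledge, every known failure of $\ell^1$-noise sensitivity came from bounded harmonic functions or from virtual morphisms onto $\Z$.

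Our results also show that $\ell^1$-noise sensitivity implies entropy noise sensitivity on every infinite group (see Corollary \ref{implication}). This was expected in \cite{BB}, and proved there under a homogeneity assumption.

We do not prove the conjecture in full. For groups not satisfying (\ref{condition}), Theorem \ref{entropytheorem} gives it provided a certain sum $V_n$ of squared total variation distances is $o(H(X_n))$. The bound $V_n=O(H(X_n))$ always holds, so what remains is the following.

\begin{question}
Is a Liouville walk entropy noise sensitive when $\limsup V_n/H(X_n)>0$?
\end{question}

Our starting point is the method which Carrasco Piaggio and Lessa \cite{CL} used for stationary random graphs, and which has its roots in \cite{D,KV}. By stationarity, the information that the position carries about the first steps is an increment of entropy. These increments are monotone and telescope, and parity problems are removed by giving the walk loops. We apply this at both ends of the walk, with partially erased steps on one side (see Lemma \ref{telescope}).

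The new ingredient is that, under (\ref{condition}), the information about a step in the middle is bounded by the \emph{product} of the two one-sided informations (see Lemma \ref{middle}). The proof compares entropy increments with Hellinger-type distances, as in \cite{BDKY}, and uses the Cauchy--Schwarz inequality for convolutions, as in the theory of Fisher information \cite{S}.

For the second statement we use the classical statistic of the longest common word \cite{AW}. The group is built on an action which Bartholdi and Erschler \cite{BE} used to construct Liouville groups of exponential growth.

Sections \ref{periods} to \ref{entropysection} contain the proof of the first statement, and Section \ref{examplesection} that of the second. Two applications are given in Section \ref{applications}.

\section{Periods and morphisms}\label{periods}

In this section we fix notation and group the steps into blocks. We identify $g\in G$ with the Dirac mass at $g$, write convolution as a product, and write $\|\cdot\|$ for the $\ell^1$ norm. We put $H_n=H(X_n)$. The letter $C$ denotes constants which do not depend on $n$.

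Let $p$ be the greatest common divisor of $\{n:\mu^n(e)>0\}$. Sending $\supp\mu^n$ to the class of $n$ defines a morphism from $G$ onto $\Z/p\Z$. We denote its kernel by $G_0$. Each element of $G_0$ lies in $\supp\mu^n$ for all large multiples $n$ of $p$.

Fix $t_1,\ldots,t_k\in G_0$ whose images form a basis of $(G_0/[G_0,G_0])\otimes\R$, and define
\[V_n=\sum_{i=0}^n\max_{1\le j\le k}\|t_j\mu^i-\mu^i\|^2.\]
If $G_0$ has no morphism onto $\Z$, and in particular under (\ref{condition}), then $k=0$ and we put $V_n=0$.

\begin{lemma}\label{algebra}
There is a power $\nu$ of $\mu$ whose support $T\subset G_0$ contains $e,t_1,\ldots,t_k$ and has the following property. Every signed measure of total mass zero on the product set $TT$ is a linear combination of the measures $(a-e)(b-e)$, with $a,b\in T$, and of the measures $t_j-e$.
\end{lemma}
\begin{proof}
Choose a multiple $n_0$ of $p$ such that $T_0=\supp\mu^{n_0}$ contains $e$ and all the $t_j$. The set $T_0$ generates $G_0$ as a semigroup. Call a word with letters in $T_0$ a relation if its product is $e$.

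Suppose that $c:T_0\to\R$ sums to zero along every relation. Two words with the same product can be completed to relations by a common word, so $c$ extends to a morphism $G_0\to\R$. If moreover $c(t_j)=0$ for all $j$, then $c=0$. These are linear conditions on a finite dimensional space. Hence, for some $\ell\ge1$, the relations of length at most $\ell$ suffice for this conclusion. Put $\nu=\mu^{\ell n_0}$.

By duality it is enough to show that a function $\varphi:TT\to\R$ which vanishes at $e$ and annihilates the listed measures is zero. Such a function satisfies $\varphi(t_j)=0$, and $\varphi(ab)=\varphi(a)+\varphi(b)$ for $a,b\in T$. So its value at the product of a word of length at most $\ell$ is the sum of its values at the letters. It follows that $\varphi$ vanishes on $T_0$, then on $T$, and then on $TT$.
\end{proof}

From now on $\sigma=\nu^2=\mu^d$. We cut the steps into blocks of length $d$, let $\zeta_i$ be the product of the $i$-th block, and put $Z_i=\zeta_1\cdots\zeta_i=X_{id}$. The walk $Z_i$ has loops, and $T\subset\supp\sigma=TT$.

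Since $\sigma(e)>0$, the powers of convolution by $\sigma$ converge strongly on $\ell^2(G_0)$ to the projection onto the invariant functions. This projection is zero because $G_0$ is infinite. Therefore the non-decreasing sequence $H_n$ tends to infinity.

\section{Mutual information}

We write $I(\cdot\,;\cdot)$ for mutual information. Since $H(Y_n\mid X_n)=H_n-I(X_n;Y_n)$, entropy noise sensitivity means that $I(X_n;Y_n)=o(H_n)$. In this section we split $I(X_n;Y_n)$ into contributions of single blocks.

Say that a block is erased if all its steps are resampled. This has probability $\theta=\rho^d$. Put $\omega_i=*$ if the $i$-th block is erased, and $\omega_i=\zeta_i$ otherwise. Write $\omega_{<i}=(\omega_1,\ldots,\omega_{i-1})$.

\begin{lemma}\label{chain}
For each $N$ one has $I(X_{Nd};Y_{Nd})\le\sum_{i=1}^N I(\zeta_i;Z_N\mid\omega_{<i})$.
\end{lemma}
\begin{proof}
Given $\omega_i$, the product $\zeta_i$ is independent of the corresponding product for $Y$. Indeed, either $\zeta_i$ is known or the latter is made of fresh steps. Different blocks are independent, so $Z_N$ and $Y_{Nd}$ are conditionally independent given $\omega_1,\ldots,\omega_N$. By data processing and the chain rule,
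\[I(Z_N;Y_{Nd})\le I(Z_N;\omega_1,\ldots,\omega_N)=\sum_{i=1}^N I(\omega_i;Z_N\mid\omega_{<i}).\]
Finally, $\omega_i$ is a function of $\zeta_i$ and of an independent coin.
\end{proof}

The two one-sided informations are
\[a_i=I(\zeta_i;Z_i\mid\omega_{<i})\quad\text{and}\quad b_i=I(\zeta_1;Z_i).\]
The part of the next lemma which concerns $b_i$ is the group case of the computation in \cite[Lemma 6.1]{CL}.

\begin{lemma}\label{telescope}
The sequences $a_i$ and $b_i$ are non-increasing, and
\[\sum_{i=1}^N a_i\le\theta^{-1}H(Z_N),\qquad\sum_{i=1}^N b_i=H(Z_N).\]
\end{lemma}
\begin{proof}
Given $\zeta_1$, the position $Z_i$ is a translate of a copy of $Z_{i-1}$. Hence $b_i=H(Z_i)-H(Z_{i-1})$, and the sum telescopes. Data processing gives $b_{i+1}\le b_i$.

Put $F_i=H(Z_i\mid\omega_1,\ldots,\omega_i)$, so that $F_0=0$ and $H(Z_i\mid\omega_{<i},\zeta_i)=F_{i-1}$. Distinguishing whether or not the $i$-th block is erased, one obtains
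\[F_i=\theta H(Z_i\mid\omega_{<i})+(1-\theta)F_{i-1}=F_{i-1}+\theta a_i.\]
Thus $\theta\sum_{i\le N}a_i=F_N\le H(Z_N)$.

Since $\zeta_{i+1}$ is independent of $(\zeta_1,\omega_1,\ldots,\omega_i)$, conditioning further on $\zeta_1$ can only increase $a_{i+1}$. The resulting quantity is $I(\zeta_{i+1};\zeta_2\cdots\zeta_{i+1}\mid\omega_2,\ldots,\omega_i)$, which equals $a_i$ by stationarity.
\end{proof}

\section{Information in the middle of a product}

Throughout this section $U,\zeta,U'$ are independent, with finitely supported laws $\alpha,\sigma,\beta$. Constants do not depend on $\alpha$ or $\beta$. Our aim is to bound $I(\zeta;U\zeta U')$ in terms of
\[I_-=I(\zeta;U\zeta)\quad\text{and}\quad I_+=I(\zeta;\zeta U').\]

For finitely supported non-negative measures $P,Q$, and a signed measure $f$ supported in $\supp Q$, put
\[h(P,Q)=\sum_x\Big(\sqrt{P(x)}-\sqrt{Q(x)}\Big)^2,\qquad\|f\|_Q^2=\sum_{x\in\supp Q}\frac{f(x)^2}{Q(x)}.\]
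The function $h$ is homogeneous of degree one, subadditive in the pair $(P,Q)$, and translation invariant. Consequently, for every non-negative $R$,
\begin{equation}\label{contraction}
h(PR,QR)\le\|R\|\,h(P,Q),\qquad h(RP,RQ)\le\|R\|\,h(P,Q).
\end{equation}
Since $(u-v)^2\le2(u+v)(\sqrt u-\sqrt v)^2$, one also has
\begin{equation}\label{chisquare}
\|P-Q\|_R^2\le\frac2c\,h(P,Q)\quad\text{whenever }c(P+Q)\le R,\ c>0.
\end{equation}
For probabilities we recall the standard inequalities $\|P-Q\|^2\le4h(P,Q)$ and $h(P,Q)\le\mathrm{KL}(P\,|\,Q)\le\|P-Q\|_Q^2$, where $\mathrm{KL}$ is relative entropy.

\begin{lemma}\label{onesided}
For each $s\in T$ one has $h(\alpha s,\alpha)\le CI_-$ and $h(s\beta,\beta)\le CI_+$.
\end{lemma}
\begin{proof}
One has $I_-=\sum_g\sigma(g)\mathrm{KL}(\alpha g\,|\,\alpha\sigma)$, and both $s$ and $e$ lie in $\supp\sigma$. Hence $h(\alpha s,\alpha\sigma)$ and $h(\alpha,\alpha\sigma)$ are at most $CI_-$. The triangle inequality for $\sqrt h$ gives the first claim. The second is symmetric.
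\end{proof}

The following lemma is only needed when $k\ge1$.

\begin{lemma}\label{linear}
If $t$ has infinite order, then
\[h(\alpha t\beta,\alpha\beta)\le9\big(h(\alpha t,\alpha)\,\|t\beta-\beta\|\big)^{2/3}.\]
\end{lemma}
\begin{proof}
Put $y=h(\alpha t,\alpha)\|t\beta-\beta\|$, so that $0<y\le4$. Let $L=\lceil2y^{-1/3}\rceil$, so that $2\le L\le4y^{-1/3}$. Define a probability $\chi$ by $\chi(t^j)=\frac2L\sin^2(\pi j/L)$ for $0\le j\le L$. Then $h(t\chi,\chi)\le2\pi^2/L^2$.

Let $\beta_0(x)=\min_{0\le j\le L}\beta(t^jx)$. Then $\chi\beta_0\le\beta$. Also
\[\beta(x)-\beta_0(x)\le\sum_{j=0}^{L-1}|\beta(t^jx)-\beta(t^{j+1}x)|,\]
so the non-negative measure $\beta_1=\beta-\chi\beta_0$ has mass at most $L\|t\beta-\beta\|$. By subadditivity and (\ref{contraction}),
\[h(\alpha t\beta,\alpha\beta)\le h(\alpha t\chi\beta_0,\alpha\chi\beta_0)+h(\alpha t\beta_1,\alpha\beta_1)\le\frac{2\pi^2}{L^2}+Ly\le9y^{2/3}.\qedhere\]
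\end{proof}

\begin{lemma}\label{middle}
One has
\[I(\zeta;U\zeta U')\le C\,I_-I_++C\sum_{j=1}^k\big(I_-\,\|t_j\beta-\beta\|\big)^{2/3}.\]
\end{lemma}
\begin{proof}
Let $R=\alpha\sigma\beta$. Then
\[I(\zeta;U\zeta U')=\sum_s\sigma(s)\,\mathrm{KL}(\alpha s\beta\,|\,R)\le\sum_s\sigma(s)\|\alpha(s-\sigma)\beta\|_R^2.\]
We expand each $s-\sigma$ by Lemma \ref{algebra}. The coefficients depend only on $\sigma$, so it suffices to bound $\|\alpha(a-e)(b-e)\beta\|_R^2$ for $a,b\in T\setminus\{e\}$, and $\|\alpha(t_j-e)\beta\|_R^2$.

For the first, put $f=\alpha(a-e)$, $g=(b-e)\beta$, $P=\alpha\nu$ and $Q=\nu\beta$. Notice that $PQ=R$. For each $x$ the Cauchy--Schwarz inequality gives
\[\Big(\sum_zf(z)g(z^{-1}x)\Big)^2\le R(x)\sum_z\frac{f(z)^2}{P(z)}\,\frac{g(z^{-1}x)^2}{Q(z^{-1}x)},\]
where $0/0=0$. Dividing by $R(x)$ and summing over $x$ yields
\[\|fg\|_R^2\le\|f\|_P^2\,\|g\|_Q^2.\]
Since $a,b,e\in\supp\nu$, inequality (\ref{chisquare}) and Lemma \ref{onesided} give $\|f\|_P^2\le CI_-$ and $\|g\|_Q^2\le CI_+$.

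For the second, $t_j$ and $e$ lie in $\supp\sigma$. So (\ref{chisquare}) bounds it by $Ch(\alpha t_j\beta,\alpha\beta)$. As $t_j$ has infinite order, Lemmas \ref{linear} and \ref{onesided} finish the proof.
\end{proof}

\section{Entropy noise sensitivity and the Liouville property}\label{entropysection}

We use two known results. The walk is Liouville if and only if $H_n=o(n)$, see \cite{D,KV}. An entropy noise sensitive walk is Liouville, see \cite[Theorem 4.3]{BB}. The next theorem contains the first half of the Main Theorem, since $V_n=0$ under (\ref{condition}).

\begin{theorem}\label{entropytheorem}
For every $(G,\mu)$ and $\rho\in(0,1)$ there is a constant $C$ such that
\[I(X_n;Y_n)\le C\Big(1+\frac{H_n^2}{n}+H_n^{2/3}V_n^{1/3}\Big)\quad\text{for all }n\ge1.\]
If $V_n=o(H_n)$, and in particular if $G_0$ has no morphism onto $\Z$, then the walk is entropy noise sensitive if and only if it is Liouville.
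\end{theorem}
\begin{proof}
We may assume $n\ge d$. Put $N=\lfloor n/d\rfloor$ and $\tau_i=\max_j\|t_j\sigma^i-\sigma^i\|$, with $\tau_i=0$ if $k=0$.

Given $\omega_{<i}$, the variables $Z_{i-1}$, $\zeta_i$ and $\zeta_{i+1}\cdots\zeta_N$ are independent, and the last two have laws $\sigma$ and $\sigma^{N-i}$. We apply Lemma \ref{middle} to them. Here $I_+=b_{N+1-i}$, while $I_-$ depends on $\omega_{<i}$ and has mean $a_i$. By Jensen's inequality,
\[I(\zeta_i;Z_N\mid\omega_{<i})\le Ca_ib_{N+1-i}+C(a_i\tau_{N-i})^{2/3}.\]

By Lemma \ref{telescope}, the sequences $a_i$ and $b_{N+1-i}$ are oppositely ordered. Chebyshev's sum inequality therefore gives
\[\sum_{i=1}^Na_ib_{N+1-i}\le\frac1N\sum_{i=1}^Na_i\sum_{i=1}^Nb_i\le\frac{H_n^2}{\theta N}.\]
By H\"older's inequality,
\[\sum_{i=1}^N(a_i\tau_{N-i})^{2/3}\le\Big(\sum_{i=1}^Na_i\Big)^{2/3}\Big(\sum_{i=0}^{N-1}\tau_i^2\Big)^{1/3}\le\theta^{-2/3}H_n^{2/3}V_n^{1/3}.\]
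With Lemma \ref{chain}, this bounds $I(X_{Nd};Y_{Nd})$. The remaining $n-Nd$ pairs of steps are independent of the earlier ones, so they add at most $dH_1$ to the mutual information. This proves the inequality.

Suppose that the walk is Liouville and $V_n=o(H_n)$. Then $H_n/n\to0$ and $H_n\to\infty$, so the right-hand side is $o(H_n)$. The converse was recalled above.
\end{proof}

Lemma \ref{onesided} gives $\tau_i^2\le Cb_{i+1}$, and $\|t_j\mu^i-\mu^i\|$ is non-increasing in $i$. By Lemma \ref{telescope} one therefore always has $V_n=O(H_n)$, as stated in the introduction.

\section{Common words and $\ell^1$-noise sensitivity}\label{examplesection}

In this section we prove the second half of the Main Theorem. The group below records short runs of steps as words, which usually survive until time $n$. Some run of logarithmic length escapes the noise, so $X_n$ and $Y_n$ share a word. Two independent walks are unlikely to do so.

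Let $\mathcal G$ be the first Grigorchuk group. It is an infinite torsion group of subexponential growth, generated by four involutions \cite{G}. It has a transitive action on an infinite set $\mathcal R$ whose Schreier graph is a half-line with loops and double edges \cite{BG}.

Let $\Gamma=\mathcal G\times\mathcal G$ act on $\mathcal Q=\mathcal R\times\mathcal R$, and fix $o\in\mathcal Q$. Let $\lambda$ be the law on $\Gamma$ of two independent elements, each uniform among the four generators and the identity. The induced chain on $\mathcal Q$ is symmetric with quadratic volume growth, so it is recurrent. Each coordinate is a symmetric chain on an infinite graph of bounded degree, with return probabilities $O(i^{-1/2})$ (see \cite{W} for both facts). Hence the chain on $\mathcal Q$, and also its lazy version, returns to $o$ at time $i$ with probability at most $C/(i+1)$.

Let $\D$ be the isometry group of $\Z$, generated by $t(x)=x+1$ and $r(x)=-x$. For an integer $q\ge2$ put
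\[\Lambda=\Big(\bigoplus_\Z\Z/q\Z\Big)\rtimes\D,\qquad G=\Big(\bigoplus_{\mathcal Q}\Lambda\Big)\rtimes\Gamma.\]
We think of an element of $\Lambda$ as a tape of letters from $\Z/q\Z$, together with an oriented head.

Let $\kappa=u\kappa_0u$, where $u$ is uniform on the copy of $\Z/q\Z$ at $0$, and $\kappa_0$ is uniform on $\{e,t,t^{-1},r\}$. In the $\kappa$-walk the head performs a lazy simple random walk on $\Z$. Given the $\D$-parts of one or more steps, the letters at visited sites are independent and uniform, and the others are $0$.

For $g\in\Lambda$ and $z\in\mathcal Q$, write $g_z$ for $g$ placed at $z$. A step of law $\mu$ is generated by a fair coin. It is either a \emph{writing step} $g_o$, with $g$ of law $\kappa$, or an element of $\Gamma$ of law $\lambda$. The measure $\mu$ is symmetric and finitely supported, charges the identity, and generates $G$.

Write $X_n=(f_n,\gamma_n)$. A writing step at time $i$ multiplies the tape at $\gamma_{i-1}o$ on the right. Let $L_n(z)$ be the number of writing steps made on the tape $z$ up to time $n$. Given the coins and the steps in $\Gamma$, the $f_n(z)$ are independent, with laws $\kappa^{L_n(z)}$.

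\begin{theorem}\label{exampletheorem}
The group $G$ satisfies (\ref{condition}), and $(G,\mu)$ is Liouville. If $\rho_0<1$ and $q>(8/(1-\rho_0))^{12}$, then $\|\pi_n^\rho-\mu^n\times\mu^n\|\to2$ for all $\rho\le\rho_0$.
\end{theorem}

We prove the three assertions in turn.

\begin{lemma}
The group $G$ satisfies (\ref{condition}).
\end{lemma}
\begin{proof}
It suffices to show that a morphism $\varphi:G'\to\Z$ vanishes when $G'$ is normal of finite index $M$.

Fix $z\in\mathcal Q$. The orbits of $\Gamma\cap G'$ on $\mathcal Q$ are infinite, so there is $\gamma\in\Gamma\cap G'$ with $\gamma z\ne z$. By normality, $r_zr_{\gamma z}=r_z\gamma r_z^{-1}\gamma^{-1}$ lies in $G'$. This element conjugates $t_z^M\in G'$ to its inverse. Therefore $\varphi(t_z^M)=0$.

Let $g\in G'$. Since $\Gamma$ is a torsion group, some positive power $g^j$ lies in $\bigoplus\Lambda$. Squares in $\D$ are translations, so $g^{2Mj}=w\prod_z t_z^{Mj_z}$. Here the product is finite and $w$ only changes letters. The element $w$ lies in $G'$ and has finite order. Hence $\varphi(g)=0$.
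\end{proof}

\begin{lemma}
The walk $(G,\mu)$ is Liouville.
\end{lemma}
\begin{proof}
The position of the $\kappa$-walk at time $i$ is described by its $\D$-part, the visited interval, and the letters on that interval. Hence $H(\kappa^i)=O(\sqrt i)$. As in Lemma \ref{telescope}, the information about the first step is $H(\kappa^i)-H(\kappa^{i-1})$. It is non-increasing, so it tends to zero. Since $\kappa(e)>0$, the proof of Lemma \ref{onesided} gives $\|g\kappa^i-\kappa^i\|\to0$ for $g\in\supp\kappa$. By the triangle inequality this holds for all $g\in\Lambda$.

For each $z$, the process $\gamma_i^{-1}z$ is the lazy chain on $\mathcal Q$. By recurrence, $L_n(z)\to\infty$ almost surely. Therefore
\[\|g_z\mu^n-\mu^n\|\le\E\,\|g\kappa^{L_n(z)}-\kappa^{L_n(z)}\|\longrightarrow0.\]
It follows that a bounded harmonic function is invariant under right multiplication by every $g_z$. So it descends to a bounded $\lambda$-harmonic function on $\Gamma$. This function is constant, since $\Gamma$ has subexponential growth and hence zero asymptotic entropy.
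\end{proof}

\begin{proof}[Proof of Theorem \ref{exampletheorem}]
Put $c=(1-\rho_0)/8$, $\epsilon=1/(6\log(1/c))$ and $m=\lfloor\epsilon\log n\rfloor$. By hypothesis $\epsilon\log q>2$.

Call a word of length $m$ \emph{full} if its first and last letters are non-zero. Say that it \emph{occurs} in an element of $G$ if it can be read, in either direction, on $m$ consecutive sites of one of the tapes. Let $\mathcal E_n\subset G\times G$ be the set of pairs for which some full word of length $m$ occurs in both coordinates. We will show that $(\mu^n\times\mu^n)(\mathcal E_n)\to0$ and $\pi_n^\rho(\mathcal E_n)\to1$.

\medskip
\noindent Consider two independent walks, and condition on everything except the letters. The visited sites of a tape form an interval, so a full word can only occur on $m$ consecutive visited sites. Each walk has at most $2n$ such windows in total. Two given windows, read in given directions, agree with probability $q^{-m}$. Hence
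\[(\mu^n\times\mu^n)(\mathcal E_n)\le8n^2q^{-m}\longrightarrow0.\]

\medskip
\noindent Now consider $(X_n,Y_n)$, and cut time into runs of $3m$ steps. Call a run \emph{good} if:
\begin{enumerate}
\item none of its steps is resampled;
\item all its steps are writing steps with $\D$-part $t$;
\item its product $W\in\Lambda$ shows a full word on the sites $m+1,\ldots,2m$.
\end{enumerate}
Runs are good independently. For large $n$, each is good with probability
\[P_n=(1-1/q)^2\Big(\frac{1-\rho}{8}\Big)^{3m}\ge\frac{c^{3m}}4\ge\frac1{4\sqrt n}.\]

Fix a run, starting after time $s$, and condition on it being good. The steps outside the run keep their law. In the walk $X$, the run writes on the tape $z=\gamma_so$. Thus $f_n(z)=AWB$, where $A$ and $B$ are the products of the writing steps made on this tape before and after the run.

By the bound on return probabilities, a step at distance $i$ from the run writes on $z$ with probability at most $C/i$. So $A$ and $B$ have at most $C\log n$ factors in expectation. Given the coins and the steps in $\Gamma$, they are $\kappa$-walks. By Kolmogorov's inequality, the head of a $\kappa$-walk of length $L$ visits an interval of diameter at least $m$ with probability at most $4L/m^2$. Hence, except with probability
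\[\delta_n=C\,\frac{\log n}{m^2}=O(1/\log n),\]
both $A$ and $B$ visit intervals of diameter less than $m$.

Assume this is the case. Use the coordinates on the tape in which the head is at $0$ when the run starts, and at $3m$ when it ends. Then $A$ only changes letters in $(-m,m)$, and $B$ only changes letters in $(2m,4m)$. So the word written by $W$ on $m+1,\ldots,2m$ occurs in $X_n$.

The walk $Y$ makes the same steps during the run, and its other steps are independent with law $\mu$. Therefore the same word also occurs in $Y_n$, except with probability $\delta_n$.

Fix $K>0$ and consider the first $\lceil K/P_n\rceil$ runs. For large $n$ they all end before time $n$. The probability that none is good is at most $e^{-K}$. By a union bound, the probability that some good run among them has its word missing from $X_n$ or $Y_n$ is at most $2(K+1)\delta_n$. Hence $\liminf\pi_n^\rho(\mathcal E_n)\ge1-e^{-K}$. Letting $K\to\infty$ completes the proof.
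\end{proof}

\section{Applications}\label{applications}

\subsection{Comparison of the two notions}

We return to an arbitrary infinite group $G$, with $\mu$ as in the introduction.

\begin{corollary}\label{implication}
Every $\ell^1$-noise sensitive walk is entropy noise sensitive. The converse fails, even for symmetric walks on groups satisfying (\ref{condition}).
\end{corollary}
\begin{proof}
An $\ell^1$-noise sensitive walk is Liouville by \cite[Theorem 4.1]{BB}. By Theorem \ref{entropytheorem}, it remains to exclude a morphism $\varphi$ from $G_0$ onto $\Z$. We use the central limit argument of \cite{BB}, applied to blocks.

The variable $\varphi(\zeta_1)$ is not constant, since $\supp\sigma$ contains $e$ and generates $G_0$. Given the set of resampled steps, the covariance of $\varphi(X_d)$ and $\varphi(Y_d)$ is the variance of the conditional expectation of $\varphi(\zeta_1)$ given the other steps. It is therefore non-negative, and positive if no step is resampled. So $\varphi(X_d)$ and $\varphi(Y_d)$ are positively correlated.

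By the central limit theorem, the probability that $\varphi(X_{Nd})$ and $\varphi(Y_{Nd})$ both exceed their means has a limit larger than $1/4$. For independent walks the limit is $1/4$. This contradicts $\ell^1$-noise sensitivity.

For the converse, the walk of Theorem \ref{exampletheorem} is entropy noise sensitive by Theorem \ref{entropytheorem}.
\end{proof}

\subsection{The planar lamplighter}

We illustrate the hypothesis $V_n=o(H_n)$ on a group which does map onto $\Z$. Let $F$ be a non-trivial finite group and $G=F\wr\Z^2$. Let $\mu=u\lambda u$, where now $u$ is uniform on the lamp at the origin and $\lambda$ is the lazy simple random walk on $\Z^2$. This walk is Liouville \cite{KV}, and we may take $t_1,t_2$ to be the unit translations.

\begin{corollary}
The walk $(F\wr\Z^2,\mu)$ is entropy noise sensitive.
\end{corollary}
\begin{proof}
We use three standard facts about planar walks, see \cite{LL}. The expected range at time $n$ is at least $cn/\log n$. An excursion from the origin visits a given point at distance at most $M$ with probability at least $c/\log M$. It lasts more than $i$ steps with probability at most $C/\log i$.

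Given the trajectory in $\Z^2$, the lamps on its range are independent and uniform. Hence $H_n\ge c'n/\log n$ for some $c'>0$.

Put $M=\lceil(\log n)^2\rceil$ and $K=\lceil(\log\log n)^3\rceil$. Planar walks started at $0$ and $t_j$ can be coupled to agree from time $M$ on, except with probability $O(M^{-1/2})$. Suppose that, by time $n$, their common continuation covers the ball of radius $M$ around its starting point. Then the two ranges agree, and the lamps can be coupled to agree as well.

The covering fails only if the first $K$ excursions miss a point of the ball, or if one of them lasts more than $(n-M)/K$ steps. Therefore
\[\|t_j\mu^n-\mu^n\|=O\Big(M^{-1/2}+M^2e^{-cK/\log M}+\frac K{\log n}\Big)=O\Big(\frac{(\log\log n)^3}{\log n}\Big).\]
Thus $V_n=O(n(\log\log n)^6/(\log n)^2)=o(H_n)$, and Theorem \ref{entropytheorem} applies.
\end{proof}

\end{document}
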